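\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Temperature Flow of the Exact Effective Potential\\
{\small --- A single critical temperature in the weakly coupled $\phi^4$ model ---}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive an exact equation for the temperature dependence of the order
parameter in the massive scalar $\phi^4$ model, with a spatial lattice cutoff
and continuous time. At weak coupling $\lambda$ we prove from it that heating
acts as an increase of the mass, uniformly in the volume and through the
critical point. The proof covers temperatures above a multiple of $\lambda^a$
in cutoff units, for any $a<1/4$. A transition in this range is the only
symmetry changing transition at any temperature, and the order parameter
decreases strictly on approaching it. Below the cutoff scale the transition is
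not strongly first order.
\end{abstract}

\noindent{\it 1. Introduction}:\ \
By improving the one-loop thermal effective potential (EP) with the
renormalization group, Nakkagawa and Yokota~\cite{NY} found three phases and a
strongly first order transition in the massive scalar $\phi^4$ model. With a
modified scheme they later obtained a second order transition~\cite{NY2}, as do
other approximations~\cite{TW}. These calculations have no error control near
the transition, where the loop expansion breaks down~\cite{AE}.

With a lattice cutoff it has been proved that the symmetry is broken at low
temperature~\cite{DLP,AKKR} and restored at high temperature~\cite{KY}. Finer
results concern the variation of a coupling at fixed temperature, as in the
quantum Ising model~\cite{BG}, or the classical lattice model, whose transition
is continuous~\cite{GPPS}. To our knowledge it has not been shown that the
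broken and restored ranges of temperature meet at a single point, or that the
order parameter falls as $T$ rises. The Griffiths inequalities do not decide
this, because heating weakens the spatial couplings of the Euclidean action but
strengthens the temporal ones.

In this paper we prove both statements at weak coupling. We compare the
$T$-derivative of the order parameter with its mass derivative. Both may diverge
at the transition, but their ratio stays bounded above and below. Comparison of
two derivatives is an idea of Aizenman and Grimmett~\cite{AG}. The duplicated
fields are due to Ginibre, Percus and Lebowitz~\cite{Gin}, and the joint use of
field equations and correlation inequalities follows Brydges, Fr\"ohlich and
Sokal~\cite{BFS}. The results are stated as (A) and (B) in Section~3.

\medskip
\noindent{\it 2. Temperature flow procedure}:\ \
We put the model on a periodic cubic lattice of unit spacing and even side $L$,
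\begin{equation}
H=\sum_x\Big\{\frac{\pi_x^2}{2}+\frac12\sum_{i=1}^3(\phi_{x+e_i}-\phi_x)^2
+\frac r2\phi_x^2+\frac g4\phi_x^4-h\phi_x\Big\},\qquad g=\frac{\lambda}{6}>0 .
\label{H}
\end{equation}
For $h>0$ let $M_L(T,r,h)$ be the thermal expectation of $\phi_x$. Divide the
time circle of length $\beta=1/T$ into an even number $N$ of slices. With
$z=(x,t)$ and $\int=(\beta/N)\sum_z$, the action is
\begin{equation}
S(\phi)=\int\Big\{\frac12\phi A\phi+\frac r2\phi^2+\frac g4\phi^4-h\phi\Big\},
\qquad A=A_t-\Delta ,
\end{equation}
where $A_t$ is the discretized $-\partial_t^2$. As $N\to\infty$ the moments
converge to the imaginary time correlation functions of (\ref{H}), locally
uniformly in the times and parameters~\cite{AKKR}. We integrate by parts and
apply correlation inequalities at finite $N$. The resulting relations pass to
the limit, since the resolvent kernels in them have Fourier coefficients
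$O(n^{-2})$ in time. Explicit kernel estimates are made in the limit.

We use four known facts. The first three hold for ferromagnetic $\phi^4$
measures with site dependent masses and non-negative fields~\cite{Gin,SG}.
\begin{itemize}
\item[(G)] Griffiths: $\langle F\rangle\ge0$ and
$\langle FF'\rangle\ge\langle F\rangle\langle F'\rangle$ for monomials $F,F'$.
This also holds for Ising ferromagnets.
\item[(GHS)] Third cumulants are non-positive. Hence $M_L$ is concave in $h$.
\item[(N)] Newman~\cite{New}: at zero field an even moment is at most the Wick
sum of two-point functions. Representing a field by one extra spin, an odd
moment $\langle\prod_i\phi(z_i)\rangle$ is at most
$\sum_i\langle\phi(z_i)\rangle$ times the Wick sum of the remaining factors.
\item[(IR)] Infrared bound~\cite{FSS}: at non-zero four-momentum the connected
propagator of $S$ is at most that of $A^{-1}$.
\end{itemize}

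Take two independent copies $\phi,\phi'$ and set $u=(\phi+\phi')/\sqrt2$,
$v=(\phi-\phi')/\sqrt2$. Their joint action is
\begin{equation}
S_2=\int\Big\{\frac12u(A+r)u+\frac12v(A+r)v+\frac g8(u^4+6u^2v^2+v^4)
-\sqrt2\,hu\Big\}.
\end{equation}
Put $j_u=ru+\frac g2(u^3+3uv^2)$ and $j_v=rv+\frac g2(v^3+3u^2v)$. For a
polynomial $F$ in the fields define
\begin{equation}
[F]=\frac1{\sqrt2}\Big\langle F\int v\Big\rangle ,\qquad
D(z)=[u(0)v(z)]=D(-z),\qquad D_0=D(0).
\end{equation}
Inside brackets, a field without argument is taken at $z=0$. Integration by
parts gives
\begin{align}
[F\,(Au+j_u-\sqrt2h)(z)]&=[\delta F/\delta u(z)], \label{ibu}\\
[F\,(Av+j_v)(z)]&=[\delta F/\delta v(z)]+\langle F\rangle/\sqrt2 . \label{ibv}
\end{align}

The derivative of $M_L$ with respect to a parameter is minus the covariance of
the averaged field with $\partial S$. Thus
$\partial M_L=-[\partial S(\phi)-\partial S(\phi')]/(\beta L^3)$, and in
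particular
\begin{equation}
-\partial_rM_L=D_0 .
\end{equation}
At fixed $N$ we have $\beta\partial_\beta S=S-\int\phi A_t\phi$. Direct
expansion shows that
\[
S(\phi)-S(\phi')=\int v\,(Au+j_u-\sqrt2h)-g\int uv^3 .
\]
The first integral drops out by (\ref{ibu}), so that
$-T\partial_TM_L=g[uv^3]+2[u\,A_tv]$.

Let $K$ equal $A_tA^{-2}$ on the non-static modes and zero on the static ones.
Then $AKA=A_t$, and $K$ annihilates constants. Translation invariance,
(\ref{ibv}) and (\ref{ibu}) give in turn
\[
[u\,A_tv]=[(KAu)(Av)]=-[(KAu)\,j_v]=-3gK(0)D_0+[(Kj_u)\,j_v].
\]
We arrive at the flow equation, which is exact at every coupling:
\begin{equation}
-T\partial_TM_L=g[uv^3]-6gK(0)D_0+2[(Kj_u)\,j_v].
\label{flow}
\end{equation}

To estimate it, write $\hat k^2=4\sum_i\sin^2(k_i/2)$, $\omega_n=2\pi nT$ and
\begin{equation}
I(T)=T\sum_n\int\frac{d^3k}{(2\pi)^3}\frac1{\omega_n^2+\hat k^2}
=\int\frac{d^3k}{(2\pi)^3}\frac{\coth(\hat k/2T)}{2\hat k},
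\end{equation}
with $k\in[-\pi,\pi]^3$. The derivative $I'(T)$ lies between two positive
multiples of $\min(T,1)$, and $I'(T)=\frac T6(1+O(T^2))$. Fix $0<a<1/4$ and
$R\ge1$ with $R\ge6\sup_TI(T)/(1+T)$. We work in the domain
\begin{equation}
T\ge g^a,\qquad |r|\le Rg(1+T),\qquad 0<h\le Rg ,
\label{dom}
\end{equation}
with $g\le g_0(a,R)$ and $L\ge L_0(g)$. The positive constants $c,C$ depend only
on $a$ and $R$. We abbreviate $b=1+T$.

\smallskip
{\it (a) Second moments.} For all $u$ and $v$,
\begin{equation}
\langle v(z)^2|u\rangle,\quad\langle u(z)^2|v\rangle,\quad
\langle\phi(z)^2\rangle\ \le\ Cb .
\label{second}
\end{equation}
Indeed, by (G) each is at most $\sigma=\langle\phi^2\rangle$ in the model with
coupling $g/2$ and field $\sqrt2h$. In that model, integration by parts with the
positive kernel $Q=(A+g)^{-1}$ gives
\[
\sigma+(r-g)\langle\phi\,Q\phi\rangle+\tfrac g2\langle\phi\,Q\phi^3\rangle
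=Q(0)+\sqrt2h\langle\phi\rangle/g .
\]
By (G), $\langle\phi\,Q\phi^3\rangle\ge\sigma\langle\phi\,Q\phi\rangle\ge0$.
Hence either $\sigma\le2+2|r|/g$ or $\sigma\le Q(0)+R\sqrt{2\sigma}$. Since
$Q(0)\le Cb$ for $L^3\ge1/g$, (\ref{second}) follows.

\smallskip
{\it (b) Reduction to $D$.} Given $|u|$ and $|v|$, the signs of $u$ and the
signs of $v$ form two independent Ising ferromagnets. Therefore
$\langle F\rangle\ge0$ and $[F]\ge0$ for every monomial. For
$U=\prod_{i=1}^{2k-1}u(z_i)$ and $Y=\prod_{j=1}^{2l-1}v(y_j)$ with $k,l\le3$ we
claim that
\begin{equation}
0\le[UY]\le Cb^{k+l-2}\sum_{i,j}D(y_j-z_i).
\label{red}
\end{equation}
Given $u$, the field $v$ is a zero field $\phi^4$ ferromagnet whose law depends
only on $|u|$. By (N) and (\ref{second}),
\[
\langle Y\textstyle\int v\,|\,u\rangle\le
Cb^{l-1}\sum_j\langle v(y_j)\int v\,|\,u\rangle .
\]
Multiplying by $\langle U\mid|u|\rangle\ge0$ and averaging yields
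$[UY]\le Cb^{l-1}\sum_j[Uv(y_j)]$. Now condition on $v$. The odd form of (N)
bounds $\langle U|v\rangle$ by $Cb^{k-1}\sum_i\langle u(z_i)|v\rangle$, and both
sides depend only on $|v|$. Multiplying by
$\langle v(y_j)\int v\mid|v|\rangle\ge0$ and averaging proves (\ref{red}).

\smallskip
{\it (c) Growth of $D$.} Put $W(z)=D(z)+D_0$. Equation (\ref{ibv}) with $F=u$
reads $AD(z)=M_L-[u\,j_v(z)]$. By (\ref{red}),
\[
(A+\kappa^2)W\ge M_L>0,\qquad \kappa^2=Cgb .
\]
The operators $(A+\kappa^2)^{-1}$ and $e^{-sA}$ have positive kernels, so
\begin{equation}
M_L\le2\kappa^2D_0,\qquad (e^{-sA}W)(0)\le2e^{\kappa^2s}D_0\quad(s\ge0).
\label{heat}
\end{equation}
For small $g$ we have $\kappa^2\le T^2/4$ throughout (\ref{dom}).

\smallskip
{\it (d) The last term of the flow equation.} Write the kernel of $e^{-sA}$ as
$p_s(x)q_s(t)$. Then $K=-\int_0^\infty s\,p_s\,\partial_sq_s\,ds$. We need
\[
|s\,\partial_sq_s|\le Ce^{-T^2s}q_{2s},\qquad p_s\le Cp_{2s}.
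\]
For $s\le\beta^2$ the first bound holds for each Gaussian in the image sum for
$q_s$. For $s\ge\beta^2$ it follows from the Fourier series, which also shows
that $q_s\ge T/2$.

It suffices to check the second bound for the walk $X_s$ on $\mathbb Z$, and
then to take products and periodize. There $p_s(n)$ is even and decreases with
$|n|$, so $p_{2s}(n)\ge p_s(n)\,{\rm Prob}(0\le X_s\le2|n|)$. This settles the
cases $s\le1$ and $|n|\ge\sqrt s$. In the remaining case both kernels are of
order $s^{-1/2}$ by the local limit theorem.

With (\ref{heat}) we obtain
\[
\int|K|W\le C\int_0^\infty e^{-T^2s}(e^{-2sA}W)(0)\,ds\le CD_0/T^2 .
\]
Moreover $|[j_u(z)j_v]|\le Cg^2b^2W(z)$ by (\ref{red}). Thus (\ref{flow})
becomes
\begin{equation}
\big|-T\partial_TM_L-g[uv^3]+6gK(0)D_0\big|\le C\,\frac{g^2b^2}{T^2}\,D_0 .
\label{flow2}
\end{equation}
This bound involves neither the susceptibility nor the correlation length.

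\medskip
\noindent{\it 3. Phase structure at weak coupling}:\ \
The infinite volume pressure $p(T,r,h)$ exists and is convex in
$h$~\cite{AKKR}. By (GHS) it is differentiable for $h>0$, and
$M_L\to M=\partial_hp$. The exact EP is
$V_T(\varphi)=\sup_h\{h\varphi-p\}$. Its minimum is attained on $[-M^*,M^*]$,
where $M^*(T,r)=\lim_{h\downarrow0}M$ is the order parameter. For
$r<-3gI(0)$ define $T_H$ by $r+3gI(T_H)=0$. Put $\theta(T)=g/T^4$, so that
$\theta\le g^{1-4a}$ in (\ref{dom}). We prove the following for
$g\le g_0(a,R)$.

\smallskip
\noindent{\bf (A) Flow inequality.} {\it In the domain (\ref{dom}), for all
$L\ge L_0(g)$,
\begin{equation}
\gamma_-(T)\,(-\partial_rM_L)\le-\partial_TM_L\le\gamma_+(T)\,(-\partial_rM_L),
\label{main}
\end{equation}
where $\gamma_-=cg\min(T,1)/(1+gT)$ and $\gamma_+=Cg(1+1/T)$. For $T\le2R$ one
may replace $\gamma_-$ by $3gI'(T)(1-C\theta^{1/3})$. In this domain $M$
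decreases strictly with $T$, and so does $M^*$ while it is positive.}

\smallskip
\noindent{\bf (B) Phase structure.} {\it
\begin{enumerate}
\item[(i)] For every $r$ there is a finite $T_c\ge g^a$ such that $M^*>0$ for
$g^a\le T<T_c$ and $M^*=0$ for $T>T_c$.
\item[(ii)] If $T_H\ge2g^a$, then $T_c\ge T_H$ and $M^*>0$ on all of $(0,T_c)$.
So $T_c$ is the only temperature at which the symmetry changes. Moreover $M^*$
decreases strictly on $[T_H/2,T_c)$.
\item[(iii)] In case (ii), $r$ is the critical mass at temperature $T_c$, and
for small $t>0$
\[
M^*\big(T_c,\,r-\tfrac12\gamma_-(T_c)t\big)\le M^*(T_c-t,r)\le
M^*\big(T_c,\,r-2\gamma_+(T_c)t\big).
\]
\item[(iv)] If $2g^a\le T_H\le R$, then, with $\theta=\theta(T_H)$,
\[
T_c\le T_H(1+C\theta^{1/3}),\qquad
\lim_{T\uparrow T_c}M^*\le CT_c\,\theta^{1/6}.
\]
\end{enumerate}}

The upper bound in (\ref{main}) follows from (\ref{flow2}), because $K(0)\ge0$,
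$gb\le T^2$, and $[uv^3]\le CbD_0$ by (\ref{red}). For the lower bound we must
show that $[uv^3]$ exceeds $6K(0)D_0$ by a sufficient margin.

\medskip
\noindent{\it 3.1 Analysis at high temperature}:\ \
Let $T\ge1$ and condition on $u$. Let $\partial_e$ generate a common shift of
$v(0,t)$ for all $t$. Integration by parts gives
$\langle v(0)\,\partial_eS_2|u\rangle=1$ and
\[
\langle(\partial_eS_2)^2|u\rangle=\langle\partial_e^2S_2|u\rangle
=\int dt\,\big\langle6+r+\tfrac{3g}2(u^2+v^2)(0,t)\,\big|\,u\big\rangle .
\]
The Schwarz inequality and (\ref{second}) then imply
\[
\langle v(0)^2|u\rangle\ge\frac{T}{C(1+gT)+\frac32g\,\overline{u^2}},\qquad
\overline{u^2}=T\int dt\,u(0,t)^2 .
\]
The function
\[
\rho=\frac{\langle u(0)\mid|u|\rangle\,\langle v(0)\int v\,|\,u\rangle}
{\sqrt2D_0}
\]
of $|u|$ is non-negative and has mean one. By (G) for the conditional law of
$v$, followed by Jensen's inequality,
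\[
\frac{[uv^3]}{D_0}\ge\big\langle\rho\,\langle v(0)^2|u\rangle\big\rangle
\ge\frac{T}{C(1+gT)+\frac32g\,[uv\,\overline{u^2}]/D_0}.
\]
By (\ref{red}), $[uv\,\overline{u^2}]\le Cb\,T\int dt\,W(0,t)$. At $s=\beta^2$
we have $q_s\ge T/2$ and $p_s(0)\ge e^{-6}$, so (\ref{heat}) gives
$T\int dt\,W(0,t)\le CD_0$. Hence $[uv^3]\ge cTD_0/(1+gT)$.

Also $K(0)\le T\sum_{n\ne0}\omega_n^{-2}=1/(12T)$. Equation (\ref{flow2}) now
yields
\[
-T\partial_TM_L\ge g\Big\{\frac{cT}{1+gT}-\frac1{2T}-Cg\Big\}D_0 .
\]
Choose a constant $T_1\ge2R$ large enough, and then $g_0$ small enough. For
$T\ge T_1$ the first term is at least twice the sum of the other two. This proves
(\ref{main}) for $T\ge T_1$.

\medskip
\noindent{\it 3.2 Analysis at lower temperatures}:\ \
Now let $g^a\le T\le T_1$, so that $b\le C$. The vacuum parts of $[uv^3]$ and
$6K(0)D_0$ cancel, and we need $[uv^3]$ with its sharp coefficient. Introduce an
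auxiliary mass $\varepsilon$ and put
\[
\varepsilon=(g/T)^{1/3}=T\theta^{1/3},\qquad G=(A+\varepsilon^2)^{-1},\qquad
P=\varepsilon^2G,\qquad w=(Pv)(0).
\]
Here $P$ is a symmetric probability kernel. For small $g$ we have
$\varepsilon^2\ge2\kappa^2$. Therefore $G(0)\le Q(0)\le C$, and (\ref{heat})
gives $(PW)(0)\le4D_0$ and $(P^2W)(0)\le8D_0$.

Smearing (\ref{ibv}) with $G$ and using $GA=1-P$, we find
\begin{equation}
[F\,(v-w)]=\int G(z)\Big[\frac{\delta F}{\delta v(z)}\Big]
+\frac{\langle F\rangle}{\sqrt2\,\varepsilon^2}-[F\,Gj_v].
\label{smear}
\end{equation}
We apply this to $F=uv^2$, $uvw$ and $u$. In each case (\ref{red}) bounds the
last term, in absolute value, by
\[
Cg\varepsilon^{-2}\{D_0+(PD)(0)+(P^2D)(0)\}\le Cg\varepsilon^{-2}D_0 .
\]
For the first two choices we drop non-negative terms. For $F=u$ the middle term
is $M_L/\varepsilon^2$, which is at most $Cg\varepsilon^{-2}D_0$ by
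(\ref{heat}). Thus
\begin{align*}
[uv^3]&\ge[uv^2w]+2G(0)D_0-Cg\varepsilon^{-2}D_0,\\
[uv^2w]&\ge[uvw^2]+G(0)[uw]-Cg\varepsilon^{-2}D_0,\\
[uw]&\ge D_0-Cg\varepsilon^{-2}D_0 .
\end{align*}
The bracket $[uvw^2]$ contains the long wavelength fluctuations, which
perturbation theory cannot control. We need only its sign, and it is
non-negative by (b). Therefore
\begin{equation}
[uv^3]\ge\{3G(0)-Cg\varepsilon^{-2}\}D_0 .
\label{wick}
\end{equation}

It remains to evaluate free propagators. As $L\to\infty$, $G(0)$ and $K(0)$
converge uniformly for $g^a\le T\le T_1$. Separating the static mode from the
others gives
\begin{equation}
0\le I(T)-\lim G(0)\le C\{\varepsilon T+\varepsilon^2\ln(2+1/T)\}
\le CT^2\theta^{1/3}.
\label{free}
\end{equation}
In the last step we used that $\theta^{1/3}\ln(2+1/T)$ is bounded in
(\ref{dom}). Differentiating the Matsubara sum for $I$ term by term gives
\[
I(T)-2\lim K(0)=TI'(T).
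\]
Finally, $g\varepsilon^{-2}=T^2\theta^{1/3}$ and $g/T^2=T^2\theta$. Inserting
(\ref{wick}) into (\ref{flow2}), we obtain for $L\ge L_0(g)$
\[
-T\partial_TM_L\ge3g\{TI'(T)-CT^2\theta^{1/3}\}D_0 .
\]
Since $TI'(T)\ge cT^2$, this proves (\ref{main}) and its sharp form.

Combining (\ref{main}) with (\ref{heat}) gives
$-\partial_T\ln M_L\ge\gamma_-/(2\kappa^2)$. The right side is positive and
independent of $L$ and $h$. Integrating in $T$ and letting $L\to\infty$ and
$h\downarrow0$ completes the proof of (A).

\medskip
\noindent{\it 3.3 Full phase structure}:\ \
The field equation is $h=rM_L+g\langle\phi^3\rangle$. By (G),
$\langle\phi^3\rangle\ge M_L^3$, so $M^*=0$ for $r\ge0$. By (GHS),
$\langle\phi^3\rangle\le M_L^3+3M_L\,{\rm Var}\,\phi(0)$. The zero mode
contributes at most $TM_L/(hL^3)$ to this variance, again by (GHS). By (IR) the
other modes contribute at most $I(T)$ as $L\to\infty$. This gives the standard
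bound
\begin{equation}
(M^*)^2\ge-r/g-3I(T),
\label{low}
\end{equation}
valid for all $T$ and $r$.

By (\ref{main}), $M$ is non-increasing in $T$ along the curves
$dr/dT=-\gamma_-(T)$ that stay in (\ref{dom}). It is non-decreasing along the
curves $dr/dT=-\gamma_+(T)$. The same then holds for $M^*$.

To prove (i) we may assume $r<0$. The curve of the first kind starting from
$(T_1,0)$ is
\[
r(T)=-c\ln\frac{1+gT}{1+gT_1}.
\]
Taking $c\le1$, it stays in (\ref{dom}), so $M^*$ vanishes on it. Since
$r(T)\to-\infty$ and $M^*$ is non-increasing in $r$, we have $M^*(T,r)=0$ for
large $T$. The temperatures $T\ge g^a$ with $|r|>Rg(1+T)$ form an initial
interval, possibly empty, on which $M^*>0$ by (\ref{low}). At all higher
temperatures $M^*$ is non-increasing by (A). This proves (i).

By (\ref{low}), $M^*>0$ for every $T<T_H$. By the choice of $R$, the domain
(\ref{dom}) contains all $T\ge T_H/2$ when $T_H\ge2g^a$. This proves (ii).

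For (iii), note that $(T_c,r)$ is an interior point of the range of $(T,r)$ in
(\ref{dom}). The two inequalities follow by running the two curves from
$(T_c-t,r)$ to the temperature $T_c$. Running the second curve backwards from
$(T_c+t,r)$ shows that $M^*(T_c,r')=0$ for $r'>r$.

For (iv) we repeat the argument of Section~3.2 with one copy of the field. With
$w=(P\phi)(0)$, the analogue of (\ref{smear}) is
\[
\langle F(\phi-w)\rangle=\int G(z)\Big\langle\frac{\delta F}{\delta\phi(z)}
\Big\rangle+\frac{h\langle F\rangle}{\varepsilon^2}
-\langle F\,G(r\phi+g\phi^3)\rangle .
\]
For $F=\phi^2$ and $F=\phi w$, the last term is bounded by
$Cg\varepsilon^{-2}M_L$, by (N) and (\ref{second}). Since
$\langle w\rangle=M_L$ and $\langle\phi w^2\rangle\ge M_L^3$, we get
\[
\langle\phi^3\rangle\ge M_L^3+\{3G(0)-Cg\varepsilon^{-2}\}M_L .
\]
Together with the field equation, (\ref{free}) and (\ref{low}), this gives for
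$T\le T_1$ in (\ref{dom})
\begin{equation}
0\le(M^*)^2-\big(-r/g-3I(T)\big)_+\le CT^2\theta^{1/3},
\label{eos}
\end{equation}
with $M^*=0$ once $r/g+3I(T)\ge CT^2\theta^{1/3}$. For $T_H\le T\le2T_H$ we have
$r/g+3I(T)\ge cT_H(T-T_H)$. Both bounds in (iv) follow.

\medskip
\noindent{\it 4. Discussion and comments}:\ \
Result (A) is a statement about the exact EP. The slope $V_T'(\varphi)$ is the
source $h$ that produces the field $\varphi\ge0$. Hence it is non-decreasing in
$T$ as long as the parameters remain in (\ref{dom}). The coefficient
$3gI'(T)\simeq\lambda T/12$ is the derivative of the one-loop thermal mass
$\lambda T^2/24$. As a lower bound it remains valid inside the critical region.
By (iii), the thermal transition has the same jump of the order parameter as the
transition driven by the mass at fixed temperature. It also has the same order
parameter exponent, if that exponent exists.

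With the renormalized mass $m^2=r+3gI(0)$, we have
$T_H^2=(24|m^2|/\lambda)(1+O(T_H^2))$, which is the familiar one-loop
value~\cite{DJ}. The hypothesis of (ii) holds for all $m^2\le-Cg^{1+2a}$. For
these masses the temperature axis splits into one broken interval and one
symmetric interval. By (iv) and (\ref{eos}), every jump of $M^*/T$ in the range
considered there tends to zero with the coupling. A strongly first order
transition of the kind reported in Ref.~\cite{NY} therefore does not occur in
this weak coupling regime.

We close with what has not been proved. The restriction $T\ge g^a$ limits the
cutoff to $g^{-a}T$, far below the Landau scale, and we do not obtain
monotonicity at lower temperatures. The constant $g_0$ is not evaluated, so we
make no claim about a particular value such as $\lambda=1/20$. We bound the jump
at $T_c$ but do not show that it vanishes. Equation (\ref{flow}) holds at all
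couplings and temperatures, and we expect its right side always to be
non-negative. That remains a conjecture.

\begin{thebibliography}{99}
\bibitem{NY} H.~Nakkagawa and H.~Yokota, hep-ph/9709323.
\bibitem{NY2} H.~Nakkagawa and H.~Yokota, hep-ph/9809317.
\bibitem{TW} N.~Tetradis and C.~Wetterich, Nucl.\ Phys.\ {\bf B398} (1993), 659;
G.~Mark\'o, U.~Reinosa and Zs.~Sz\'ep, arXiv:1205.5356.
\bibitem{AE} P.~Arnold and O.~Espinosa, Phys.\ Rev.\ {\bf D47} (1993), 3546.
\bibitem{DLP} W.~Driessler, L.~Landau and J.~F.~Perez, J.\ Stat.\ Phys.\
{\bf 20} (1979), 123; A.~Kargol, Yu.~Kondratiev and Yu.~Kozitsky,
arXiv:0710.2303.
\bibitem{AKKR} S.~Albeverio, Yu.~Kondratiev, Yu.~Kozitsky and M.~R\"ockner,
{\it The Statistical Mechanics of Quantum Lattice Systems} (European
Mathematical Society, 2009).
\bibitem{KY} C.~King and L.~G.~Yaffe, Commun.\ Math.\ Phys.\ {\bf 108} (1987),
423; G.~Bimonte and G.~Lozano, hep-th/9603201.
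\bibitem{BG} J.~E.~Bj\"ornberg and G.~R.~Grimmett, arXiv:0901.0328.
\bibitem{GPPS} T.~S.~Gunaratnam, C.~Panagiotis, R.~Panis and F.~Severo,
arXiv:2211.00319.
\bibitem{AG} M.~Aizenman and G.~Grimmett, J.\ Stat.\ Phys.\ {\bf 63} (1991),
817.
\bibitem{Gin} J.~Ginibre, Commun.\ Math.\ Phys.\ {\bf 16} (1970), 310;
J.~L.~Lebowitz, Commun.\ Math.\ Phys.\ {\bf 35} (1974), 87.
\bibitem{BFS} D.~C.~Brydges, J.~Fr\"ohlich and A.~D.~Sokal, Commun.\ Math.\
Phys.\ {\bf 91} (1983), 141.
\bibitem{SG} B.~Simon and R.~B.~Griffiths, Commun.\ Math.\ Phys.\ {\bf 33}
(1973), 145.
\bibitem{New} C.~M.~Newman, Z.\ Wahrsch.\ Verw.\ Gebiete {\bf 33} (1975), 75.
\bibitem{FSS} J.~Fr\"ohlich, B.~Simon and T.~Spencer, Commun.\ Math.\ Phys.\
{\bf 50} (1976), 79.
\bibitem{DJ} L.~Dolan and R.~Jackiw, Phys.\ Rev.\ {\bf D9} (1974), 3320;
S.~Weinberg, Phys.\ Rev.\ {\bf D9} (1974), 3357.
\end{thebibliography}
\end{document}
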